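# Operators on the Bergman spaces of generalized analytic functions: all exponents $0<p\le1$ and the exact class of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wei characterized the bounded operators from the weighted Bergman space $A^p_{\lambda,w}(\mathbb D)$ of $\lambda$-analytic functions into a Banach space by the growth of one vector-valued function. They assumed $2\lambda/(2\lambda+1)\le p\le1$ and two conditions on $w$. We extend the criterion to all $0<p\le1$ and to $s$-Banach targets, and we determine exactly the exponents and radial weights for which it holds. In the remaining cases no other growth condition on that function can replace it. The key step is to prove the nontangential maximal theorem for the $\lambda$-Hardy spaces for every $p>0$, below the critical index of subharmonicity. Applications are given to dual spaces, sequence multipliers and Carleson measures.

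**2020 MS Classification:** 30H20, 47B91 (Primary), 30H10, 30G20 (Secondary)

## 1. Introduction

Fix $\lambda\ge0$. A function $f\in C^2(\mathbb D)$ is called $\lambda$-analytic if it is annihilated by the Dunkl operator
$$D_{\bar z}f(z)=\partial_{\bar z}f(z)-\lambda\frac{f(z)-f(\bar z)}{z-\bar z}.$$
Let $d\sigma_\lambda=c_\lambda|y|^{2\lambda}dxdy$ and $dm_\lambda=\tilde c_\lambda|\sin\theta|^{2\lambda}d\theta$ be the associated probability measures on the disk and the circle. A *weight* is an integrable function $w\ge0$ on $[0,1)$ such that $\widehat w(r)=\int_r^1w(t)\,dt>0$ for all $r<1$. The space $A^p_{\lambda,w}$ consists of the $\lambda$-analytic functions with
$$\|f\|_{p,w}^p=\int_{\mathbb D}|f(z)|^pw(|z|)\,d\sigma_\lambda(z)<\infty .$$

Following Blasco's work [2] on holomorphic functions, Li and Wei [7, Theorem 4.3] showed that the boundedness of an operator from $A^p_{\lambda,w}$ into a Banach space can be tested on a Bergman kernel. They assume
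$$p_0:=\frac{2\lambda}{2\lambda+1}\le p\le1,$$
the Dini condition
$$\widehat w(r)\lesssim(1-r)w(r),\tag{1.1}$$
and, for a number $q>0$ that determines the kernel,
$$\int_0^r\frac{w(t)}{(1-t)^q}\,dt\lesssim\frac{\widehat w(r)}{(1-r)^q}.\tag{1.2}$$

Our main result, Theorem 4.2, gives the exact range of validity of this test. For Banach targets it says the following.

- For every $0<p<1$, the test is valid if and only if (1.2) holds.
- For $p=1$, it is valid if and only if (1.2) holds and $w$ is reverse doubling, that is, for some $C>1$,
$$\widehat w\Big(1-\frac{1-r}{C}\Big)\le\frac12\,\widehat w(r),\qquad0\le r<1.\tag{1.3}$$

Condition (1.1) makes $\widehat w(r)(1-r)^{-c}$ nonincreasing for some $c>0$, so it implies (1.3). The weight $(1-r)^{-1}\log^{-2}\frac e{1-r}$ satisfies (1.2) for every $q>0$ but violates (1.3). For this weight the test holds for all $p<1$ and fails for $p=1$.

The main obstacle is the index $p_0$. It comes from harmonic majorization, as in Stein and Weiss [12] and Muckenhoupt and Stein [8]. It limits the $\lambda$-Hardy theory of Li and Liao [5], and it remains in [6] and in the recent paper [14]. For general harmonic gradients in $\mathbb R^3_+$, Wolff [15] showed that the $H^p$ theory does break down for small $p$. We prove that no such breakdown occurs for $\lambda$-analytic functions (Theorems 2.4 and 2.5).

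The proof uses the similarity principle of Bers and Vekua [13], a standard tool for Hardy classes of pseudo-holomorphic functions (see [1]). It cannot be applied on the whole disk, because the coefficient $\lambda/|y|$ is not locally integrable. We apply it near a point where a weighted multiple of $|f|$ is maximal. Choosing such a point is a device familiar from Pavlović's work [9] on subharmonic behaviour.

The passage to operators uses the discretization method of Coifman and Rochberg [3]. For quasi-Banach targets in the holomorphic case, see Kalton [4]. When $\lambda=0$, the closest results on weights are scalar duality theorems: that of Perälä and Rättyä [11] for $p<1$ and doubling weights, and the characterization by Peláez and Rättyä [10] of the weights for which the dual of $A^1_w$ is the Bloch space.

Section 2 collects facts on $\lambda$-analytic functions and states the Hardy space theorems. Section 3 treats the weighted spaces. Section 4 derives the main theorems from three lemmas. The Hardy space theorems are proved in Section 5 and the three lemmas in Section 6. Section 7 contains applications.

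We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and variables involved, and $A\asymp B$ if $A\lesssim B\lesssim A$.

## 2. The $\lambda$-analytic functions and the $\lambda$-Hardy spaces

By [5, Theorem 3.7], the $\lambda$-analytic functions on $\mathbb D$ are the series $f=\sum_{n\ge0}c_n(f)\phi_n$ with $\limsup|c_n(f)|^{1/n}\le1$, where
$$\phi_n(z)=\sqrt{\frac{n!}{(2\lambda+1)_n}}\ \sum_{j=0}^n\frac{(\lambda)_j(\lambda+1)_{n-j}}{j!\,(n-j)!}\,\bar z^jz^{n-j}.$$
This class is closed under locally uniform limits [6, Lemma 5.4]. The $\phi_n$ are orthonormal in $L^2(m_\lambda)$, and $\phi_n(1)\asymp(n+1)^\lambda$. Their coefficients are nonnegative, so
$$\overline{\phi_n(z)}=\phi_n(\bar z),\qquad|\phi_n(z)|\lesssim(n+1)^\lambda|z|^n,\qquad|\nabla\phi_n(z)|\lesssim n^{\lambda+1}|z|^{n-1}.\tag{2.1}$$
We denote their linear span by $\mathcal P$ and put $f_r(z)=f(rz)$.

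Set
$$\delta(z)=1-|z|,\qquad\rho(z)=|1-z^2|,\qquad V(z)=\delta(z)\rho(z)^{2\lambda}.$$
For $z=re^{i\theta}$ and $0<t\le\pi$,
$$\begin{gathered}\delta(z)\le\rho(z)\asymp\delta(z)+|\operatorname{Im}z|\asymp\delta(z)+|\sin\theta|,\\ m_\lambda([\theta-t,\theta+t])\asymp t(t+|\sin\theta|)^{2\lambda}.\end{gathered}\tag{2.2}$$

For $\alpha>-1$, the $(\lambda,\alpha)$-Bergman kernel is
$$K_z(\zeta)=\sum_{n\ge0}\tau_n\phi_n(z)\phi_n(\zeta),\qquad\tau_n=\frac{\Gamma(\lambda+1)\Gamma(n+\lambda+\alpha+2)}{\Gamma(\lambda+\alpha+2)\Gamma(n+\lambda+1)}\asymp(n+1)^{\alpha+1}.$$
We take two estimates from [7]. Neither involves $p$, and both are trivial for $\lambda=0$.

**Lemma 2.1** ([7, Lemma 9.4 and Theorem 7.4]). *For $n\ge1$, $\alpha>-1$ and $z,\zeta\in\mathbb D$,*
$$|\phi_n(e^{i\theta})|\asymp(|\sin\theta|+n^{-1})^{-\lambda},\tag{2.3}$$
$$|K_z(\zeta)|\lesssim\mathcal K(z,\zeta):=\frac{\min\{|1-z\zeta|,|1-z\bar\zeta|\}^{-\alpha-2}}{(|1-z\zeta|+|1-z\bar\zeta|)^{2\lambda}}.\tag{2.4}$$

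We also use the Cauchy transform $\mathcal Ca=a*\frac1{\pi z}$ of a bounded function $a$ supported in a fixed bounded set. It belongs to $W^{1,2}_{\rm loc}$ and solves $\partial_{\bar z}\mathcal Ca=a$. Its supremum norm and its Hölder norm of order $1/2$ are $\lesssim\|a\|_\infty$; see [13, Chapter I].

**Lemma 2.2** (similarity principle). *Let $R$ be a bounded open set, and let $g\in C^1(R)$ satisfy $|\partial_{\bar z}g|\le A|g|$. Then $g=e^\psi h$, where $h$ is holomorphic in $R$, $\psi$ is continuous on $\mathbb C$, and $|\psi|\le C_RA$.*

Indeed, take $\psi=\mathcal Ca$, with $a=\partial_{\bar z}g/g$ where $g\neq0$ and $a=0$ elsewhere, and apply Weyl's lemma to $e^{-\psi}g$.

**Lemma 2.3.** *Let $f$ be $\lambda$-analytic, and suppose that $|f(\zeta)|+|f(\bar\zeta)|\le M$ on the disk $B(z,\delta(z)/2)$. If $0<\varepsilon\le1/64$ and $|\zeta-z|\le\varepsilon\delta(z)$, then $|f(\zeta)-f(z)|\le C_\lambda M\varepsilon^{1/2}$.*

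*Proof.* Write $\delta=\delta(z)$. If $|\operatorname{Im}z|\le\delta/16$, then $g(\xi)=f(\operatorname{Re}z+\delta\xi/4)$ is $\lambda$-analytic and bounded by $M$ in $\mathbb D$. Hence $|c_n(g)|\le M$, and (2.1) gives $|\nabla g|\lesssim M$ for $|\xi|\le1/2$. This disk contains the points corresponding to $z$ and $\zeta$.

If $|\operatorname{Im}z|>\delta/16$, put $g(\xi)=f(z+\delta\xi/32)$. Then $|g|\le M$ and $|\partial_{\bar\xi}g|\le\lambda M$ in $\mathbb D$. So $g$ is the sum of $\mathcal C(1_{\mathbb D}\partial_{\bar\xi}g)$ and a holomorphic function of size $O(M)$. Both have Hölder norm $O(M)$ on $|\xi|\le1/2$. ∎

Put $M_p(f;r)=\|f(re^{i\theta})\|_{L^p(m_\lambda)}$. The $\lambda$-Hardy space $H^p_\lambda$ is defined by $\|f\|_{H^p_\lambda}=\sup_{r<1}M_p(f;r)<\infty$. For $\gamma>1$ let
$$\Gamma_\gamma(\theta)=\{z\in\mathbb D:|z-e^{i\theta}|<\gamma\delta(z)\},\qquad\mathcal N_\gamma f(\theta)=\sup_{\Gamma_\gamma(\theta)}|f|.$$
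The next inequality replaces harmonic majorization.

**Theorem 2.4.** *Let $0<p<\infty$ and $N\ge0$. If $f$ is $\lambda$-analytic in $\mathbb D$ and continuous on $\overline{\mathbb D}$, then for $z\in\mathbb D$,*
$$|f(z)|^p\le\frac{C_{p,\lambda,N}}{V(z)}\int_{-\pi}^{\pi}\Big(\frac{\delta(z)}{|1-\bar ze^{i\theta}|}\Big)^N\big(|f(e^{i\theta})|^p+|f(e^{-i\theta})|^p\big)\,dm_\lambda(\theta).$$

**Theorem 2.5.** *Let $0<p<\infty$ and $\gamma>1$, and let $f$ be $\lambda$-analytic in $\mathbb D$.*

(i) *For $r<1$ we have $\|\mathcal N_\gamma f_r\|_{L^p(m_\lambda)}\lesssim M_p(f;r)$. In particular, $M_p(f;t)\lesssim M_p(f;r)$ for $t\le r$.*

(ii) *If $f\in H^p_\lambda$, then $f$ has nontangential limits $f(e^{i\theta})$ almost everywhere, $f_r\to f$ in $L^p(m_\lambda)$, and*
$$\|f\|_{H^p_\lambda}\asymp\|\mathcal N_\gamma f\|_{L^p(m_\lambda)}\asymp\|f(e^{i\theta})\|_{L^p(m_\lambda)}.$$

For comparison, [5, Theorem 6.6] gives the boundary values for $p\ge p_0$ and mean convergence for $p>p_0$. The proofs of both theorems, given in Section 5, use only the material above.

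## 3. Preliminaries to the spaces $A^p_{\lambda,w}$

From now on, except in Section 5, we fix $0<p\le1$ and $q>0$, and set
$$\alpha=\frac{q+2\lambda+1}p-2\lambda-2,\qquad b=\frac{2\lambda+1}p-\lambda-1 .$$
Then $\alpha>-1$, and
$$(\alpha+2)p-1=q+2\lambda(1-p),\qquad\alpha+1+\lambda=b+q/p.\tag{3.1}$$
We write $\Omega(z)=V(z)\,\widehat w(|z|^{1/2})$ and $t'=\max\{t,4/5\}$.

**Lemma 3.1.** *For every weight $w$ and every $\lambda$-analytic $f$,*
$$\|f\|_{p,w}^p\asymp\int_0^1M_p(f;t')^pw(t)\,dt,\tag{3.2}$$
$$|f(z)|^p\,\Omega(z)\lesssim\|f\|^p_{p,w},\qquad z\in\mathbb D,\tag{3.3}$$
$$|c_n(f)|\lesssim n^bM_p(f;t'),\qquad n\ge1,\quad1-1/n\le t<1.\tag{3.4}$$
*Moreover, $A^p_{\lambda,w}$ is complete and $\mathcal P$ is dense in it.*

*Proof.* In polar coordinates, $\|f\|^p_{p,w}=(2\lambda+2)\int_0^1M_p(f;t)^pw(t)t^{2\lambda+1}dt$. Theorem 2.5(i) gives $M_p(f;t)\lesssim M_p(f;t')$ and $M_p(f;4/5)^p\widehat w(4/5)\lesssim\|f\|^p_{p,w}$. This proves (3.2).

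If $|z|\le t^2$, then $V(z/t)\asymp V(z)$. Theorem 2.4, applied to $f_t$ with $N=0$, therefore gives
$$|f(z)|^pV(z)\lesssim M_p(f;t)^p .$$
Integrating against $w(t)\,dt$ over $t>|z|^{1/2}$ proves (3.3).

For (3.4), take $r=\max\{1-1/n,4/5\}^2$. Then $r^n\asymp1$, $1-r\asymp1/n$ and $r\le t'^2$. Since $V\ge\delta^{2\lambda+1}$, orthogonality and the last display give
$$|c_n(f)|\lesssim n^\lambda M_1(f;r)\le n^\lambda M_\infty(f;r)^{1-p}M_p(f;r)^p\lesssim n^{\lambda+(2\lambda+1)(1-p)/p}M_p(f;t').$$
The exponent equals $b$.

Completeness follows from (3.3) and Fatou's lemma. By Theorem 2.5(i) and dominated convergence, $f_r\to f$ in $A^p_{\lambda,w}$. The series of $f_r$ converges uniformly on $\mathbb D$, so $\mathcal P$ is dense. ∎

For $k\ge0$ put
$$r_k=1-2^{-k},\qquad\Delta_k=\{r_k\le|z|<r_{k+1}\},$$
$$w_k=\widehat w(r_k),\qquad u_k=2^{kq}w_k,\qquad v_k=2^{kq}(w_k-w_{k+1}).$$
Since $u_j=v_j+2^{-q}u_{j+1}$ and $2^{-q}<1$, the triangle inequality in $\ell^a$ gives
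$$\sum_{j\le k}u_j^a\asymp u_k^a+\sum_{j<k}v_j^a,\qquad a\ge1.\tag{3.5}$$
By the monotonicity of $\widehat w$, condition (1.3) holds if and only if $w_{k+L}\le w_k/2$ for some $L$ and all $k$.

**Lemma 3.2.** *For each $a>0$, condition (1.2) is equivalent to*
$$\sum_{j\le k}u_j^a\lesssim u_k^a,\qquad k\ge0.\tag{3.6}$$
*It implies $w_{k+1}\asymp w_k$ and*
$$\sum_{j\ge0}u_j^{a/p}|z|^{a2^j}\lesssim u_k^{a/p},\qquad z\in\Delta_k.\tag{3.7}$$

*Proof.* If (3.6) holds, the sums $S_k$ on its left satisfy $S_{k-1}\le cS_k$ for some $c<1$. Hence $u_j\lesssim2^{-\eta(k-j)}u_k$ for $j\le k$ and some $\eta>0$. Conversely, this decay implies (3.6) for every $a$. So (3.6) does not depend on $a$, and it implies $w_k\asymp w_{k+1}$.

We have $\int_0^{r_k}w(t)(1-t)^{-q}dt\asymp\sum_{j<k}v_j$. By (3.5), condition (1.2) at the points $r_k$ is thus equivalent to (3.6) with $a=1$. The relation $w_k\asymp w_{k+1}$ extends it to all $r$.

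In (3.7), use (3.6) for $j\le k$. For $j>k$, use $u_j\le2^{(j-k)q}u_k$ and $|z|^{2^j}\le\exp(-2^{j-k-1})$. ∎

## 4. Operators mapping $A^p_{\lambda,w}$ into an $s$-Banach space

### 4.1. The main theorems and lemmas

For $0<s\le1$, an $s$-Banach space is a complete quasi-normed space in which $\|x+y\|^s\le\|x\|^s+\|y\|^s$. Every Banach space is $s$-Banach. Given such a space $X$ and a linear map $T:\mathcal P\to X$, put
$$F_T(z)=\sum_{n\ge0}\tau_n\phi_n(z)\,T\phi_n .$$
We call $F_T$ $\lambda$-analytic if $\limsup\|T\phi_n\|^{1/n}\le1$. We call $T$ bounded if it has a bounded extension to $A^p_{\lambda,w}$.

The majorant used in [7] is
$$\Psi(z)=\left(\frac{|1-z^2|^{2\lambda(1-p)}}{(1-|z|)^{(\alpha+2)p-1}}\,\widehat w(|z|^{1/2})\right)^{1/p}=\frac{\Omega(z)^{1/p}}{\delta(z)^{\alpha+2}\rho(z)^{2\lambda}}.\tag{4.1}$$

**Theorem 4.1.** *Let $0<p<1$, let $w$ be any weight, and let $X$ be a Banach space. If $F_T$ is $\lambda$-analytic and $\|F_T(z)\|\lesssim\Psi(z)$, then $T$ is bounded.*

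**Theorem 4.2.** *Let $\lambda\ge0$, $0<p\le1$, $0<s\le1$ and $q>0$, and let $w$ be any weight. The following statements are equivalent.*

(i) *For every $s$-Banach space $X$, a linear map $T:\mathcal P\to X$ is bounded if and only if $F_T$ is $\lambda$-analytic and $\sup_z\|F_T(z)\|/\Psi(z)<\infty$.*

(ii) *Statement* (i) *holds with $\Psi$ replaced by some function $\Phi:\mathbb D\to(0,\infty)$ independent of $X$ and $T$.*

(iii) *Condition (1.2) holds, and either $p<s$, or $p=s$ and (1.3) holds.*

*In this case $\|T\|\asymp\sup_z\|F_T(z)\|/\Psi(z)$, with constants independent of $X$ and $T$.*

Under (1.2), Lemma 3.2, (2.2) and (3.1) show that for $z\in\Delta_k$ and $0\le r\le1$,
$$\Psi(z)^p\asymp\Big(\frac{\rho(z)}{\delta(z)}\Big)^{2\lambda(1-p)}u_k,\qquad1\lesssim\Psi(rz)\lesssim\Psi(z).\tag{4.2}$$

Let $d\Lambda=\delta^{-2}dxdy$, $B_z=B(z,\delta(z)/4)$ and $f^\#(z)=\sup_{B_z}|f|$. For $p\le s<\infty$, let $Y_s$ be the space of $\lambda$-analytic functions with
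$$\|f\|_{Y_s}^s=\int_{\mathbb D}(f^\#)^s\,\Omega^{s/p}\,d\Lambda<\infty.$$
The next three lemmas are proved in Section 6.

**Lemma 4.3.** *The inequality $\|f\|_{Y_s}\lesssim\|f\|_{p,w}$ holds for every weight if $p<s<\infty$. It holds for $s=p$ under (1.2) and (1.3).*

**Lemma 4.4.** *For every weight and $z\in\Delta_k$,*
$$\|K_z\|^p_{p,w}\lesssim\Big(\frac{\rho(z)}{\delta(z)}\Big)^{2\lambda(1-p)}\sum_{j\le k}u_j.\tag{4.3}$$
*Under condition* (iii) *of Theorem 4.2,*
$$\int_{\mathbb D}\mathcal K(z,\zeta)^s\,\Omega(\zeta)^{s/p}\,d\Lambda(\zeta)\lesssim\Psi(z)^s.\tag{4.4}$$

**Lemma 4.5.** *Under condition* (iii) *of Theorem 4.2, there are points $\zeta_j\in\mathbb D$ such that every $f\in Y_s$ has a locally uniformly convergent expansion*
$$f=\sum_ja_jK_{\zeta_j},\qquad\sum_j|a_j|^s\Psi(\zeta_j)^s\lesssim\|f\|^s_{Y_s}.$$

Let $\nu$ be the probability measure proportional to $(1-|\zeta|^2)^\alpha d\sigma_\lambda(\zeta)$. The beta integral and (4.1) give
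$$\int_{\mathbb D}|\phi_n|^2d\nu=\tau_n^{-1},\qquad\Psi\,d\nu\lesssim\Omega^{1/p}d\Lambda.\tag{4.5}$$

### 4.2. Proofs of Theorem 4.1 and of the sufficiency in Theorem 4.2

*Proof of Theorem 4.1.* For $f\in\mathcal P$, orthogonality on circles and (4.5) give
$$Tf=\lim_{r\to1}\int_{|\zeta|<r}f(\zeta)F_T(\bar\zeta)\,d\nu(\zeta).$$
Hence $\|Tf\|\lesssim\int|f|\Psi\,d\nu\lesssim\|f\|_{Y_1}\lesssim\|f\|_{p,w}$ by Lemma 4.3. The density of $\mathcal P$ finishes the proof. ∎

*Proof of* (iii)$\Rightarrow$(i). If $T$ is bounded, then $\|T\phi_n\|\lesssim(n+1)^\lambda$ and $F_T(z)=TK_z$. By (4.3), (3.6) and (4.2), $\|F_T(z)\|\lesssim\|T\|\Psi(z)$.

Conversely, suppose that $F_T$ is $\lambda$-analytic and $\|F_T\|\le\Psi$. Expand $f\in\mathcal P$ by Lemma 4.5, so that $c_n(f)=\tau_n\sum_ja_j\phi_n(\zeta_j)$. By (4.2), $\sum|a_j|^s<\infty$. For $r<1$ it follows that
$$\sum_{j,n}\|a_j\tau_n\phi_n(r\zeta_j)T\phi_n\|^s<\infty.$$
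Summing the double series in both orders gives $T(f_r)=\sum_ja_jF_T(r\zeta_j)$. By (4.2) and Lemmas 4.5 and 4.3,
$$\|T(f_r)\|^s\lesssim\sum_j|a_j|^s\Psi(\zeta_j)^s\lesssim\|f\|^s_{p,w}.$$
Since $f\in\mathcal P$, we have $T(f_r)\to Tf$ as $r\to1$. This proves (i) and the norm equivalence. ∎

### 4.3. Proof of the necessity in Theorem 4.2

Clearly (i) implies (ii). Assume (ii). In particular, every bounded operator $S$ into a Banach space satisfies $\|SK_z\|\lesssim\Phi(z)$.

Let $K'_z$ and $\tau'_n$ denote the kernel and its coefficients with $q+1$ in place of $q$. Thus $\tau'_n/\tau_n\asymp(n+1)^{1/p}$.

**Step 1: condition (1.2) holds.** Put $\tilde c_k(f)=2^{-kb}c_{2^k}(f)$. By (3.2) and (3.4), the maps
$$S_1f=\big(w_k^{1/p}\tilde c_k(f)\big)_{k\ge0},\qquad S_2f=\big((w_k-w_{k+1})^{1/p}\tilde c_k(f)\big)_{k\ge0}$$
are bounded into $\ell^\infty$ and into $\ell^p\subset\ell^1$, respectively. By (2.3) and (3.1), for $z=re^{i\theta}$,
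$$|\tilde c_k(K_z)|\asymp2^{kq/p}e_k(z),\qquad e_k(z)=r^{2^k}(1+2^k|\sin\theta|)^{-\lambda}.\tag{4.6}$$
The numbers $e_k(z)$ decrease with $k$. Set $U_k=(\sum_{j\le k}u_j^{1/p})^p$. Applying (ii) to $S_1$ and $S_2$ and using (3.5), we obtain
$$\Phi(z)\gtrsim e_k(z)\Big(u_k^{1/p}+\sum_{j<k}v_j^{1/p}\Big)\gtrsim e_k(z)U_k^{1/p}.$$

Now define $T:\mathcal P\to\ell^\infty$ by $Tf=\big(2^{-kq/p}U_k^{1/p}\tilde c_k(f)\big)_k$. Since $U_k\lesssim2^{kq}$, the function $F_T$ is $\lambda$-analytic. The last two displays give $\|F_T\|\lesssim\Phi$. By (ii), $T$ is bounded, that is,
$$U_k|\tilde c_k(f)|^p\lesssim2^{kq}\|f\|^p_{p,w}$$
uniformly in $k$. By density this holds for all $f\in A^p_{\lambda,w}$.

Take $f=K'_{r_k}$ with $k\ge1$. By (4.6) and (4.3), with $q+1$ in place of $q$, we have $|\tilde c_k(f)|^p\asymp2^{k(q+1)}$ and $\|f\|^p_{p,w}\lesssim\sum_{j\le k}2^ju_j$. Therefore
$$U_k\le C\sum_{j\le k}2^{j-k}u_j .$$
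Choose $L\ge1$ with $C2^{-L}\le1/2$, and let $k\ge L$. The terms with $j<k-L$ contribute at most $U_k/2$. The other terms satisfy $u_j\le2^{Lq}u_{k-L}$. Hence $U_{k-L}\le U_k\lesssim u_{k-L}$. This is (3.6) with $a=1/p$, so (1.2) holds.

**Step 2: $\Psi\lesssim\Phi$.** By (3.3), the map $f\mapsto\Omega^{1/p}f$ is bounded into $\ell^\infty(\mathbb D)$. Hence $\Phi(z)\gtrsim\Omega(z)^{1/p}K_z(\bar z)$. By (2.3),
$$K_z(\bar z)=\sum_n\tau_n|\phi_n(z)|^2\gtrsim\delta(z)^{-\alpha-2}\rho(z)^{-2\lambda}.\tag{4.7}$$
Here we kept the terms with $1\le n\delta(z)\le2$ if $|z|\ge1/2$, and the term $n=0$ otherwise. By (4.1), $\Psi\lesssim\Phi$.

Consequently, a map into an $s$-Banach space is bounded whenever $F_T$ is $\lambda$-analytic and $\|F_T\|\lesssim\Psi$.

**Step 3: $p\le s$.** Regard $S_1$ as a map from $\mathcal P$ into $\ell^s$. By (4.6), (3.7) and (4.2), $\|F_{S_1}\|\lesssim\Psi$. So $S_1$ is bounded into $\ell^s$.

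The function $f=\sum_{k=1}^Lu_k^{-1/p}K_{r_k}$ satisfies $\|f\|^p_{p,w}\lesssim L$. All coefficients of each $K_{r_k}$ are positive, so (4.6) gives $(S_1f)_k\gtrsim1$ for $1\le k\le L$. Thus $L^{1/s}\lesssim L^{1/p}$ for all $L$, and $p\le s$.

**Step 4: if $p=s$, then (1.3) holds.** Consider the weight $\tilde w=\widehat w$. By Lemma 3.2, $\int_{r_k}^1\tilde w\asymp2^{-k}w_k$. The numbers $u_k$ of the pair $(\tilde w,q+1)$ are therefore comparable to those of $(w,q)$.

Define a map into the $p$-Banach space $A^p_{\lambda,\tilde w}$ by $T\phi_n=(\tau'_n/\tau_n)\phi_n$. Then $F_T(z)=K'_z$, and (4.3), (3.6) and (4.2) give $\|F_T\|\lesssim\Psi$. So $T$ is bounded.

Let $k\ge1$ and $f=\sum_{j=k}^{k+L-1}\pm\phi_{2^j}$. For every choice of signs, $M_p(f;t)\le M_2(f;t)\le L^{1/2}t^{2^k}$. Hence
$$\|f\|^p_{p,w}\lesssim L^{p/2}\int_0^1t^{p2^k}w(t)\,dt\lesssim L^{p/2}\,2^{-kq}\sum_{j\le k}u_j\lesssim L^{p/2}w_k .$$
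Let $k\le j<k+L$ and $z\in\Delta_j$. Since $|x|^p\le|y+x|^p+|y-x|^p$, the average of $|Tf(z)|^p$ over all signs is at least $\frac12|T\phi_{2^j}(z)|^p$. By (2.3), this is $\gtrsim2^j$. Also $\int_{\Delta_j}\tilde w\,d\sigma_\lambda\gtrsim2^{-j}w_{j+1}$. Averaging the inequality $\|Tf\|^p\lesssim\|f\|^p_{p,w}$ now gives
$$Lw_{k+L}\le\sum_{j=k}^{k+L-1}w_{j+1}\lesssim L^{p/2}w_k .$$
For large $L$ we get $w_{k+L}\le w_k/2$ for all $k\ge1$. Increasing $L$ by one covers $k=0$. This is (1.3), and Theorem 4.2 is proved. ∎

## 5. Estimates of $\lambda$-analytic functions by their boundary values

In this section $0<p<\infty$.

**Lemma 5.1.** *Let $a,A,\beta>0$ and $R=\{u+iv:|u|<\beta,\ 0<v<2\}$. Suppose that $g\in C(\overline R)\cap C^1(R)$ satisfies*
$$|\partial_{\bar\xi}g|\le A|g|,\qquad|g(u+iv)|\le Av^{-a},\qquad|g(i)|\ge\tfrac12 .$$
*Then $\int_{-\beta}^\beta|g(u)|^pdu\ge c$, where $c>0$ depends only on $p,a,A,\beta$.*

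*Proof.* Let $\omega$ be the harmonic measure of $R$ at $i$, and let $E=[-\beta,\beta]$. Comparison with the half-plane bounded by each side shows that $\omega$ has bounded density with respect to arc length. In particular, $\log(Av^{-a})$ is $\omega$-integrable on $\partial R\setminus E$.

Write $g=e^\psi h$ as in Lemma 2.2. The subharmonicity of $\log|h|$ and Jensen's inequality give
$$\begin{aligned}-\log2&\le C+\int_{\partial R}\log|g|\,d\omega\le C'+\int_E\log|g|\,d\omega\\&\le C'+\frac{\omega(E)}p\log\Big(\frac1{\omega(E)}\int_E|g|^p\,d\omega\Big).\end{aligned}$$
Since $\omega(E)>0$ depends only on $\beta$, and $d\omega\lesssim du$ on $E$, the lemma follows. ∎

*Proof of Theorem 2.4.* All constants in this proof depend only on $p,\lambda,N$.

By (2.1), $\tilde f(\zeta)=\overline{f(\bar\zeta)}$ is $\lambda$-analytic. We have
$$f=f^{(1)}+if^{(2)},\qquad f^{(1)}=\frac{f+\tilde f}2,\quad f^{(2)}=\frac{f-\tilde f}{2i},\tag{5.1}$$
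and $|f^{(j)}(\zeta)|\le|f(\zeta)|+|f(\bar\zeta)|$. It therefore suffices to treat a function $f\not\equiv0$ with $f(\bar\zeta)=\overline{f(\zeta)}$. For such a function, the equation $D_{\bar\zeta}f=0$ implies
$$|\partial_{\bar\zeta}f(\zeta)|\le\frac{\lambda}{|\operatorname{Im}\zeta|}\,|f(\zeta)|.\tag{5.2}$$

**Step 1: a maximum point.** Fix $z$ and put $W(\zeta)=V(\zeta)|1-\bar z\zeta|^{-N}$. The function $|f|^pW$ is continuous on $\overline{\mathbb D}$ and vanishes on the circle. So it attains its maximum at some $\zeta_0\in\mathbb D$. Normalize $f$ so that $|f(\zeta_0)|=1$, and write $\delta_0=\delta(\zeta_0)$.

If $\zeta\in\overline{\mathbb D}$ and $|\zeta-\zeta_0|\le L\delta_0$, then
$$|1-\bar z\zeta|\le(1+L)|1-\bar z\zeta_0|.\tag{5.3}$$
Also $\rho(\zeta_0)\le\rho(\zeta)+2L\delta_0$ and $\delta(\zeta)\le\min\{\rho(\zeta),(1+L)\delta_0\}$. For such $\zeta\in\mathbb D$, maximality therefore gives
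$$|f(\zeta)|^p\le\frac{W(\zeta_0)}{W(\zeta)}\le C_L\Big(\frac{\delta_0}{\delta(\zeta)}\Big)^{2\lambda+1}.\tag{5.4}$$

**Step 2: moving off the real axis.** By (5.4), $|f(\zeta)|=|f(\bar\zeta)|\lesssim1$ on $B(\zeta_0,\delta_0/2)$. Lemma 2.3 provides a constant $\varepsilon\in(0,1/64]$ such that $|f|\ge1/2$ at both points $\zeta_0\pm i\varepsilon\delta_0$. Let $\zeta_1$ be one of them that satisfies
$$|\operatorname{Im}\zeta_1|=|\operatorname{Im}\zeta_0|+\varepsilon\delta_0\asymp\rho(\zeta_0).$$
Then $|\zeta_1|\ge\max\{|\zeta_0|,\varepsilon\delta_0\}\ge\varepsilon/2$ and $\delta(\zeta_1)\asymp\delta_0$. Hence
$$\zeta_1=e^{-\ell+i\theta_1},\qquad\ell\asymp\delta_0,\qquad|\sin\theta_1|\asymp\rho(\zeta_0)\ge\delta_0 .$$
Choose a constant $\beta\in(0,1)$ with $\beta\ell\le\frac12|\sin\theta_1|$. On $J=[\theta_1-\beta\ell,\theta_1+\beta\ell]$ we then have
$$|\sin\theta|\asymp\rho(\zeta_0)\gtrsim\ell.\tag{5.5}$$

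**Step 3: passing to the boundary.** Let $R$ be the rectangle of Lemma 5.1. Put $\chi(\xi)=\exp(i\theta_1+i\ell\xi)$ and $g=f\circ\chi$. Then $|g(i)|=|f(\zeta_1)|\ge1/2$. For $\xi=u+iv\in\overline R$ we have $|\chi(\xi)-\zeta_0|\lesssim\delta_0$ and $\delta(\chi(\xi))\asymp\delta_0v$. By (5.4), (5.2) and (5.5), in $R$ we have
$$|g(\xi)|\lesssim v^{-(2\lambda+1)/p},\qquad|\partial_{\bar\xi}g(\xi)|\le\frac{\lambda\ell\,|g(\xi)|}{|\sin(\theta_1+\ell u)|}\lesssim|g(\xi)|.$$

Lemma 5.1 yields $\int_J|f(e^{i\theta})|^pd\theta\gtrsim\delta_0$. By (5.5), this gives $\int_J|f|^pdm_\lambda\gtrsim V(\zeta_0)$. Using (5.3) on $J$, we conclude that
$$\frac{|f(z)|^pV(z)}{(1-|z|^2)^N}\le W(\zeta_0)\lesssim\int_J\frac{|f(e^{i\theta})|^p}{|1-\bar ze^{i\theta}|^N}\,dm_\lambda(\theta).\qquad∎$$

*Proof of Theorem 2.5.* (i) Let $z\in\Gamma_\gamma(\theta)$ and $j\ge0$. By (2.2), the set $\{\varphi:|1-\bar ze^{i\varphi}|<2^{j+1}\delta(z)\}$ lies in an arc centered at $\theta$ whose $m_\lambda$-measure is $\lesssim2^{j(2\lambda+1)}V(z)$.

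Apply Theorem 2.4 to $f_r$ with exponent $p/2$ and $N=2\lambda+2$, and split the integral dyadically. This gives
$$(\mathcal N_\gamma f_r)^{p/2}\lesssim\mathcal MG,\qquad G(\varphi)=|f(re^{i\varphi})|^{p/2}+|f(re^{-i\varphi})|^{p/2},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator of the doubling measure $m_\lambda$. Its boundedness on $L^2(m_\lambda)$ proves (i).

(ii) Since $\mathcal N_\gamma f\le\liminf_{r\to1}\mathcal N_\gamma f_r$, Fatou's lemma gives
$$\|f\|_{H^p_\lambda}\le\|\mathcal N_\gamma f\|_{L^p(m_\lambda)}\lesssim\liminf_{r\to1}M_p(f;r).\tag{5.6}$$
The components in (5.1) also belong to $H^p_\lambda$, so they are nontangentially bounded almost everywhere.

On each segment $\{z\in\mathbb D:\pm\operatorname{Im}z>1/k\}$, (5.2) and Lemma 2.2 express each component as $e^\psi h$, with $\psi$ continuous up to the boundary. By Privalov's local Fatou theorem [16, Chapter XIV], a holomorphic function has finite nontangential limits at almost every point where it is nontangentially bounded. Hence $f$ has nontangential limits almost everywhere. Dominated convergence, with majorant $\mathcal N_\gamma f$, gives mean convergence. The norm equivalences then follow from (5.6). ∎

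## 6. Estimates of integral means and of the $(\lambda,\alpha)$-Bergman kernel

Throughout this section $\kappa=s/p\ge1$.

### 6.1. Proof of Lemma 4.3

For $0<t<1$ put
$$h_t=(f^\#)^p\,1_{\{|z|<t^2\}},\qquad g_t=(\mathcal N_{32}f_{t'})^p,\qquad A_t=\int_{-\pi}^\pi g_t\,dm_\lambda .$$
By Theorem 2.5(i) and (3.2), $\int_0^1A_tw(t)\,dt\lesssim\|f\|^p_{p,w}$.

If $|z|<t^2$, then $t'-|z|\ge\frac38\delta(z)$. This follows from $t'\ge4/5$ when $|z|\le1/2$, and from $t'>|z|^{1/2}$ otherwise. If in addition $z\in\Gamma_2(\theta)$ and $\zeta\in B_z$, then
$$\delta(\zeta/t')\ge\delta(z)/8,\qquad|\zeta/t'-e^{i\theta}|<4\delta(z).$$
Thus $h_t\le g_t(\theta)$ on $\Gamma_2(\theta)$. By (2.2), $m_\lambda\{\theta:z\in\Gamma_2(\theta)\}\asymp V(z)$, so we also have $h_tV\lesssim A_t$.

The set $\Gamma_2(\theta)\cap\Delta_k$ has bounded $\Lambda$-measure, and on it
$$V\asymp V_k(\theta):=2^{-k}(2^{-k}+|\sin\theta|)^{2\lambda}.$$
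Fubini's theorem now gives
$$\int_{\Delta_k}(h_tV)^\kappa d\Lambda\lesssim\int_{-\pi}^\pi\min\{g_t^\kappa V_k^{\kappa-1},\,A_t^\kappa V_k^{-1}\}\,dm_\lambda.\tag{6.1}$$

Let $\kappa>1$. Use the first entry of the minimum when $g_tV_k\le A_t$, and the second otherwise. Since $V_{k+1}\le V_k/2$, the sum of the minima over $k$ is $\lesssim g_tA_t^{\kappa-1}$. Hence $\|h_tV\|_{L^\kappa(\Lambda)}\lesssim A_t$. Because $(f^\#)^p\Omega=\int_0^1h_tV\,w(t)\,dt$, Minkowski's inequality gives
$$\|f\|^p_{Y_s}\lesssim\int_0^1A_tw(t)\,dt\lesssim\|f\|^p_{p,w}.$$

Let $\kappa=1$. For $t\ge r_{k+2}$ we have $t^2\ge r_{k+1}$, so (6.1) gives $\int_{\Delta_k}(f^\#)^pV\,d\Lambda\lesssim A_t$. By (1.2) and (1.3), there is a fixed $L$ with $w_k\lesssim w_{k+2}-w_{k+2+L}$. Therefore
$$\|f\|^p_{Y_p}\lesssim\sum_k\int_{r_{k+2}}^{r_{k+2+L}}A_tw(t)\,dt\lesssim\|f\|^p_{p,w}.\qquad∎$$

### 6.2. Proof of Lemma 4.4

Let $S$ be the sum and $t$ the minimum of $|1-z\zeta|$ and $|1-z\bar\zeta|$. Since $|z-\zeta|\le|1-z\bar\zeta|$, we have $\rho(\zeta)\le S$. Since $t\ge\delta(z)$, we also have
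$$S\le2t+2|\operatorname{Im}z|\lesssim t\,\rho(z)/\delta(z).$$
Put $Q=(\rho(z)/\delta(z))^{2\lambda(1-p)}$. By (3.1),
$$\mathcal K(z,\zeta)^p\rho(\zeta)^{2\lambda}\le S^{2\lambda(1-p)}t^{-(\alpha+2)p}\lesssim Q\,t^{-q-1}.$$
Integration over a circle yields
$$\int_{-\pi}^\pi\big(\mathcal K(z,re^{i\varphi})^p\rho(re^{i\varphi})^{2\lambda}\big)^\kappa d\varphi\lesssim Q^\kappa(1-r|z|)^{1-(q+1)\kappa}.\tag{6.2}$$

Let $z\in\Delta_k$. With $\kappa=1$, (2.4) and (6.2) give
$$\|K_z\|^p_{p,w}\lesssim Q\int_0^1\frac{w(r)\,dr}{(1-r|z|)^q}\lesssim Q\sum_{j\le k}u_j,$$
which is (4.3).

By (6.2), the integral in (4.4) is at most a constant times $Q^\kappa$ times
$$\int_0^1\frac{(1-r)^{\kappa-2}\,\widehat w(r)^\kappa}{(1-r|z|)^{(q+1)\kappa-1}}\,dr\lesssim\sum_{j\le k}u_j^\kappa+2^{kq\kappa}\sum_{j>k}2^{-(j-k)(\kappa-1)}w_j^\kappa .$$
The first term is $\lesssim u_k^\kappa$ by (3.6). So is the second, by $w_j\le w_k$ if $\kappa>1$ and by (1.3) if $\kappa=1$. Now apply (4.2). ∎

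### 6.3. Proof of Lemma 4.5

Call a positive function *slowly varying* if it changes by at most a fixed factor on each disk $B(\zeta,\delta(\zeta)/2)$. Under (1.2), the functions $\Omega$ and $\Psi$ are slowly varying. So is the symmetric function $\mathcal K$ in each variable, uniformly in the other. All three are invariant under conjugation of any variable.

Since $z\in B_\zeta$ whenever $|\zeta-z|<\delta(z)/5$, we have $|f|\,\Omega^{1/p}\lesssim\|f\|_{Y_s}$. So convergence in $Y_s$ implies locally uniform convergence, and $Y_s$ is an $s$-Banach space by Fatou's lemma. By (2.4) and (4.4), $\|K_\zeta\|_{Y_s}\lesssim\Psi(\zeta)$.

Given $0<\varepsilon\le1/64$, cut each $\Delta_k$ into $M$ rings of equal width and $2^kM$ equal sectors, where $M=\lceil14/\varepsilon\rceil$. The resulting cells $E_j$ satisfy
$$\operatorname{diam}E_j\le\varepsilon\inf_{E_j}\delta,\qquad0<c_\varepsilon\le\Lambda(E_j)\lesssim1 .$$
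In particular, $\sup_{E_j}|f|\le\inf_{E_j}f^\#$. By (4.5), every slowly varying $G$ therefore satisfies
$$\Big(\int_{\mathbb D}|f|G\,d\nu\Big)^s\le\sum_j\Big(\int_{E_j}|f|G\,d\nu\Big)^s\le C_\varepsilon\int_{\mathbb D}\Big(\frac{f^\#G}\Psi\Big)^s\Omega^\kappa\,d\Lambda.\tag{6.3}$$
The two outer terms do not involve the partition. They can thus be compared with the fixed constant $C_{1/64}$.

Let $f\in Y_s$. Taking $G=1$ and using $\Psi\gtrsim1$ shows that $f\in L^1(\nu)$. Termwise integration and (4.5) then give
$$f(z)=\int_{\mathbb D}f(\zeta)K_z(\bar\zeta)\,d\nu(\zeta).$$
Choose $\zeta_j$ with $\bar\zeta_j\in E_j$, and define
$$a_j(f)=\int_{E_j}f\,d\nu,\qquad Pf=\sum_ja_j(f)K_{\zeta_j}.$$
By (6.3) with $G=\Psi$,
$$\sum_j|a_j(f)|^s\Psi(\zeta_j)^s\lesssim C_\varepsilon\|f\|^s_{Y_s}.\tag{6.4}$$
So the series converges in $Y_s$, and $P$ is bounded on $Y_s$.

Lemma 2.3 and (2.4) give $|K_z(\bar\zeta)-K_z(\zeta_j)|\lesssim\varepsilon^{1/2}\mathcal K(z,\zeta)$ for $\zeta\in E_j$. Hence
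$$(f-Pf)^\#(z)\lesssim\varepsilon^{1/2}\int_{\mathbb D}|f(\zeta)|\mathcal K(z,\zeta)\,d\nu(\zeta).$$
Apply the outer inequality in (6.3) with $G=\mathcal K(z,\cdot)$, integrate against $\Omega(z)^\kappa d\Lambda(z)$, and use (4.4). The result is
$$\|f-Pf\|_{Y_s}\le C\varepsilon^{1/2}\|f\|_{Y_s},$$
with $C$ independent of $\varepsilon$. For small $\varepsilon$, the Neumann series inverts $P$ on $Y_s$. By (6.4), the coefficients $a_j=a_j(P^{-1}f)$ give the required expansion. ∎

## 7. Dual spaces, sequence multipliers and Carleson measures

In this section $0<p\le1$, and $w$ satisfies (1.2).

**Corollary 7.1.** *If $p=1$, assume also (1.3). Under the pairing $\sum_nc_n(f)c_n(g)/\tau_n$, $f\in\mathcal P$, the dual of $A^p_{\lambda,w}$ is the space of $\lambda$-analytic functions $g$ with $\sup|g|/\Psi<\infty$. The norms are equivalent.*

This is Theorem 4.2 with $X=\mathbb C$. The next result extends [7, Theorem 9.5], which requires $p_0\le p\le1\le p_2$ and (1.1).

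**Corollary 7.2.** *Let $p\le p_2<\infty$. If $p=\min\{p_2,1\}$, assume also (1.3). The map $Tf=(\eta_nc_n(f))_n$ is bounded from $A^p_{\lambda,w}$ into $\ell^{p_2}$ if and only if*
$$\Big(\sum_{2^k\le n<2^{k+1}}|\eta_n|^{p_2}\Big)^{p/p_2}\lesssim2^{k((\lambda+1)p-2\lambda-1)}\,\widehat w(1-2^{-k}),\qquad k\ge1.\tag{7.1}$$

*Proof.* Apply Theorem 4.2 with $s=\min\{p_2,1\}$. Here $\|F_T(z)\|^{p_2}=\sum_n|\eta_n\tau_n\phi_n(z)|^{p_2}$. By (3.1) and (4.2), the bound $\|F_T(r_k)\|\lesssim\Psi(r_k)$ implies (7.1).

Conversely, (7.1) makes $F_T$ $\lambda$-analytic. Together with (2.1), (3.7) and (4.2), it gives
$$\|F_T(z)\|^{p_2}\lesssim1+\sum_ju_j^{p_2/p}|z|^{p_22^j}\lesssim\Psi(z)^{p_2}.\qquad∎$$

**Corollary 7.3.** *Let $p\le p_2<\infty$. If $p_2=p$, assume also (1.3). For a positive Borel measure $\mu$ on $\mathbb D$, the space $A^p_{\lambda,w}$ embeds boundedly into $L^{p_2}(\mu)$ if and only if*
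$$\mu(B_z)\lesssim\big((1-|z|)\,|1-z^2|^{2\lambda}\,\widehat w(|z|)\big)^{p_2/p},\qquad z\in\mathbb D.\tag{7.2}$$

*Proof.* The right side of (7.2) is comparable to $\Omega(z)^{p_2/p}$. By Fubini's theorem,
$$\int_{\mathbb D}|f|^{p_2}d\mu\lesssim\int_{\mathbb D}f^\#(z)^{p_2}\mu(B_z)\,d\Lambda(z).$$
So Lemma 4.3 proves sufficiency.

Conversely, by (4.7), (2.4) and Lemma 2.3, there is a fixed $\varepsilon>0$ such that $|K_{\bar z}|\gtrsim\Psi(z)\Omega(z)^{-1/p}$ on $B(z,\varepsilon\delta(z))$. Since $\|K_{\bar z}\|_{p,w}\lesssim\Psi(z)$, the embedding gives $\mu(B(z,\varepsilon\delta(z)))\lesssim\Omega(z)^{p_2/p}$. A bounded number of such disks, with centers in $B_z$, cover $B_z$. This proves (7.2). ∎

With $d\mu=|g|^{p_2}d\sigma_\lambda$, Corollary 7.3 characterizes the bounded multiplication operators $f\mapsto gf$ from $A^p_{\lambda,w}$ into $L^{p_2}(\sigma_\lambda)$. A sufficient condition for power weights was given in [7, Theorem 8.6].

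## References

[1] L. Baratchart, A. Borichev and S. Chaabi, Pseudo-holomorphic functions at the critical exponent, *J. Eur. Math. Soc.* 18 (2016), 1919–1960.

[2] O. Blasco, Operators on weighted Bergman spaces $(0<p\le1)$ and applications, *Duke Math. J.* 66 (1992), 443–467.

[3] R. R. Coifman and R. Rochberg, Representation theorems for holomorphic and harmonic functions in $L^p$, *Astérisque* 77 (1980), 11–66.

[4] N. J. Kalton, Analytic functions in non-locally convex spaces and applications, *Studia Math.* 83 (1986), 275–303.

[5] Zh.-K. Li and J.-Q. Liao, Hardy spaces for Dunkl–Gegenbauer expansions, *J. Funct. Anal.* 265 (2013), 687–742.

[6] Zh.-K. Li and H.-H. Wei, Some aspects of the Bergman and Hardy spaces associated with a class of generalized analytic functions, arXiv:2207.00192.

[7] Zh.-K. Li and H.-H. Wei, Boundedness of operators on the Bergman spaces associated with a class of generalized analytic functions, arXiv:2208.12601.

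[8] B. Muckenhoupt and E. M. Stein, Classical expansions and their relation to conjugate harmonic functions, *Trans. Amer. Math. Soc.* 118 (1965), 17–92.

[9] M. Pavlović, On subharmonic behaviour and oscillation of functions on balls in $\mathbb R^n$, *Publ. Inst. Math. (Beograd)* 55 (1994), 18–22.

[10] J. Á. Peláez and J. Rättyä, Bergman projection induced by radial weight, *Adv. Math.* 391 (2021), 107950.

[11] A. Perälä and J. Rättyä, Duality of weighted Bergman spaces with small exponents, *Ann. Acad. Sci. Fenn. Math.* 42 (2017), 621–626.

[12] E. M. Stein and G. Weiss, On the theory of harmonic functions of several variables I, *Acta Math.* 103 (1960), 25–62.

[13] I. N. Vekua, *Generalized Analytic Functions*, Pergamon Press, 1962.

[14] H.-H. Wei, K.-H. Qian, Zh.-K. Li and Y.-L. Niu, A Bloch type space associated with $\lambda$-analytic functions, arXiv:2603.25012.

[15] T. Wolff, Counterexamples with harmonic gradients in $\mathbb R^3$, in *Essays on Fourier Analysis in Honor of Elias M. Stein*, Princeton Univ. Press, 1995, 321–384.

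[16] A. Zygmund, *Trigonometric Series*, Vol. II, 2nd ed., Cambridge Univ. Press, 1959.
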